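\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal boundary regularity for stable operators]{Optimal boundary regularity for general stable operators: parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal boundary regularity of solutions to $\de_tu-Lu=f\in L^\infty$, where $L$ generates an arbitrary nondegenerate symmetric $2s$-stable process.

In $C^{1,1}$ domains we show that $u/d^s$ is $C^s$ in $x$ and $C^{1/2}$ in $t$, and that $u$ is in the Zygmund class in $t$. Here $d$ is the distance to the boundary. This removes the $\epsilon$ from the estimates of Fern\'andez-Real and Ros-Oton and, in the elliptic case, of Ros-Oton and Serra. In both works the endpoint was expected to fail.

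In $C^{1,\alpha}$ domains the time regularity stays the same, and the spatial exponent of $u/d^s$ is $\min\{\alpha,\frac{2s\alpha}{1+\alpha}\}$, with a logarithmic loss exactly when $\alpha=2s-1$. We give examples showing that none of these estimates can be improved.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

This paper is concerned with the behaviour near the boundary of solutions to $\de_tu-Lu=f$, where $L$ is a symmetric stable operator of order $2s$, $s\in(0,1)$:
\begin{equation}\label{eq.L}
Lu=\int_{S^{n-1}}L_\theta u\,d\mu(\theta),\qquad
L_\theta u(x)=\int_{\R}\frac{u(x+\sigma\theta)+u(x-\sigma\theta)-2u(x)}{|\sigma|^{1+2s}}\,d\sigma .
\end{equation}
The spectral measure $\mu\ge0$ is only required to satisfy
\begin{equation}\label{eq.ell}
\inf_{\nu\in S^{n-1}}\int_{S^{n-1}}|\nu\cdot\theta|^{2s}d\mu(\theta)\ge\lambda>0,\qquad \mu(S^{n-1})\le\Lambda .
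\end{equation}
This class contains the fractional Laplacian, and also operators with singular kernels such as
\begin{equation}\label{eq.sum}
-L=(-\de_{x_1x_1})^s+\dots+(-\de_{x_nx_n})^s.
\end{equation}

Weak solutions are understood in the sense of distributions. We use the seminorms
\begin{gather*}
[u]_{C^{a,b}_{t,x}}=\sup\frac{|u(t,x)-u(t',x')|}{|t-t'|^a+|x-x'|^b},\\
[u]_{Z_t}=\sup\frac{|u(t,x)-2u(t-\tau,x)+u(t-2\tau,x)|}{\tau}.
\end{gather*}
The second is the Zygmund seminorm in time. It gives the modulus of continuity $\tau|\log\tau|$, and thus controls $C^{1-\epsilon}_t$ for every $\epsilon>0$.

\subsection{Boundary regularity}
We consider bounded weak solutions of
\begin{equation}\label{eq.pb}
\left\{\begin{array}{rcll}
\de_tu-Lu&=&f&\text{in }(-1,0)\times(B_1\cap\Omega),\\
u&=&0&\text{in }(-1,0)\times(B_1\setminus\Omega),
\end{array}\right.
\end{equation}
and we write
\[
d(x)=\operatorname{dist}(x,\R^n\setminus\Omega),\qquad
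C_0=\|u\|_{L^\infty((-1,0)\times\R^n)}+\|f\|_{L^\infty((-1,0)\times(B_1\cap\Omega))}.
\]

For $C^{1,1}$ domains, Fern\'andez-Real and Ros-Oton \cite[Theorem 1.5]{FR17} proved that
\[
u\in C^{1-\epsilon}_t\qquad\text{and}\qquad u/d^s\in C^{\frac12-\frac{\epsilon}{2s},\,s-\epsilon}_{t,x}\qquad\text{for all }\epsilon>0.
\]
The elliptic estimate is due to Ros-Oton and Serra \cite{RS16a}. The exponent $s$ has been reached under additional smoothness assumptions. Grubb \cite{Gru14} obtained it for elliptic equations with smooth kernels in smooth domains, when $s\ne\frac12$. Higher exponents are obtained in \cite{RS16b,RV18} for regular kernels, $C^{2,\gamma}$ domains and H\"older continuous $f$.

For general stable operators, $L(d^s)$ can be unbounded even when $\Omega$ is smooth \cite{RS16a}. For this reason $u/d^s\in C^s$ was expected to be false; see the discussion after Theorem 1.2 in \cite{RS16a}, and \cite[Section 7.2]{FR17}. Our main result shows that it is true.

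\begin{thm}\label{thm.main}
Let $s\in(0,1)$, let $L$ satisfy \eqref{eq.L}-\eqref{eq.ell}, and let $\Omega$ be a $C^{1,1}$ domain. Then every bounded weak solution of \eqref{eq.pb} satisfies
\[
[u]_{Z_t\left((-\frac12,0)\times B_{1/2}\right)}+\|u/d^s\|_{C^{\frac12,s}_{t,x}\left((-\frac12,0)\times(\overline\Omega\cap B_{1/2})\right)}\le CC_0,
\]
with $C$ depending only on $n$, $s$, $\Omega$, $\lambda$ and $\Lambda$.
\end{thm}

We turn to $C^{1,\alpha}$ domains. When $\mu$ has a density bounded above and below, it is shown in \cite{RS17} that $u/d^s\in C^\alpha$ for elliptic equations if $\alpha<s$. Parabolic equations with kernels comparable to that of the fractional Laplacian are treated in \cite{Kuk22,SW25}. For singular kernels we refer to \cite[Chapter 2]{FR24} and \cite[Remark 5.5]{FR17}, and to \cite{Grube24,GR26}, where $u\in C^s$ is proved under Dini-type conditions. The work \cite{GR26} covers all symmetric L\'evy operators of order $2s$, and also gives $C^{s-\epsilon}$ regularity for the quotient of two solutions. To our knowledge, the optimal exponent for $u/d^s$ was not known for the class \eqref{eq.L}-\eqref{eq.ell} for any $\alpha$.

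That exponent turns out to depend on how much mass $\mu$ puts near a hyperplane. Given $\kappa\in[0,1]$, consider the condition
\begin{equation}\label{eq.kappa}
\mu\bigl(\{\theta:|\theta\cdot\nu|\le\rho\}\bigr)\le\Lambda\rho^\kappa\qquad\text{for all }\nu\in S^{n-1},\ \rho\in(0,1].
\end{equation}
\emph{For $\kappa=0$ this is no assumption at all}, and for $\kappa=1$ it holds for bounded densities. We set
\[
\beta_*=\frac{(2s+\kappa)\alpha}{1+\alpha},\qquad \beta=\min\{s,\alpha,\beta_*\},
\]
\begin{equation}\label{eq.omega}
\omega(r)=\begin{cases}r^\beta\bigl(1+\log_+\frac1r\bigr)&\text{if }\alpha=2s+\kappa-1\le s,\\ r^\beta&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{thm.alpha}
Let $s\in(0,1)$, $\alpha\in(0,1]$ and $\kappa\in[0,1]$. Let $L$ satisfy \eqref{eq.L}, \eqref{eq.ell} and \eqref{eq.kappa}, let $\Omega$ be a $C^{1,\alpha}$ domain, and let $u$ be a bounded weak solution of \eqref{eq.pb}. Then $[u]_{Z_t((-\frac12,0)\times B_{1/2})}\le CC_0$. Moreover, in $(-\frac12,0)\times(\Omega\cap B_{1/2})$ we have $|u|\le CC_0d^s$ and
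\[
\left|\frac{u(t,x)}{d^s(x)}-\frac{u(t',x')}{d^s(x')}\right|\le CC_0\left(|t-t'|^{\frac12}+\omega(|x-x'|)\right).
\]
The constant $C$ depends only on $n$, $s$, $\alpha$, $\kappa$, $\Omega$, $\lambda$ and $\Lambda$.
\end{thm}

Theorem~\ref{thm.main} is the case $\alpha=1$, $\kappa=0$. For arbitrary stable operators the exponent is
\[
\beta=\min\Bigl\{\alpha,\frac{2s\alpha}{1+\alpha}\Bigr\}.
\]
For bounded densities it is $\min\{s,\alpha\}$, and the borderline case $\alpha=s$ is included.

These moduli of continuity are optimal in the whole range of parameters. A scaling argument shows that one can never do better than $r^s$ in space or $\tau^{1/2}$ in time, and there is no Lipschitz estimate in time for $u$; see Section~\ref{sec.sharp}. The next result covers the remaining cases, and it does so with a stationary solution and a constant right hand side.

\begin{thm}\label{thm.sharp}
Let $n\ge2$ and assume that $\min\{\alpha,\beta_*\}\le s$. Let $L$ satisfy \eqref{eq.L}-\eqref{eq.ell} and, for some $c_0>0$,
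\begin{equation}\label{eq.lower}
\mu\bigl(\{|\theta_n|\le\rho\}\bigr)\ge c_0\rho^\kappa\qquad\text{for all }\rho\in(0,1].
\end{equation}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain that coincides with $\{x_n>-|x'|^{1+\alpha}\}$ in $B_1$. Let $u$ solve $-Lu=1$ in $\Omega$, $u=0$ in $\R^n\setminus\Omega$, and let $q$ be the value of $u/d^s$ at the origin. Then
\[
\limsup_{\Omega\ni x\to0}\frac{|u(x)/d^s(x)-q|}{\omega(|x|)}>0 .
\]
\end{thm}

Conditions \eqref{eq.kappa} and \eqref{eq.lower} hold together for the operator \eqref{eq.sum} if $\kappa=0$, and for $d\mu=|\theta_n|^{\kappa-1}d\theta$ if $\kappa>0$. In particular, for \eqref{eq.sum} there is a $C^\infty$ domain in which $f\equiv1$ gives $u/d^s\in C^s$ and nothing better.

\subsection{Interior regularity}
Our treatment of the time variable also sharpens the interior estimates \cite[Theorems 1.1 and 1.3, Corollary 3.4]{FR17}. There is no loss of $\epsilon$, and the regularity in $x$ and in $t$ are independent of each other.

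\begin{prop}\label{prop.int}
Let $L$ satisfy \eqref{eq.L}-\eqref{eq.ell}, let $\vartheta\in[0,1)$, and let $u$ be a bounded weak solution of $\de_tu-Lu=f$ in $(-1,0)\times B_1$. Then
\begin{align*}
\|u\|_{C^{2s+\vartheta}_x((-\frac12,0)\times B_{1/2})}&\le C\bigl(\|u\|_{C^\vartheta_x((-1,0)\times\R^n)}+\|f\|_{C^\vartheta_x((-1,0)\times B_1)}\bigr),\\
\|u\|_{C^{1+\vartheta}_t((-\frac12,0)\times B_{1/2})}&\le C\bigl(\|u\|_{C^\vartheta_t((-1,0)\times\R^n)}+\|f\|_{C^\vartheta_t((-1,0)\times B_1)}\bigr),
\end{align*}
with $C=C(n,s,\vartheta,\lambda,\Lambda)$. Here $C^0$ means $L^\infty$, and integer exponents on the left refer to Zygmund spaces.
\end{prop}

We regard this as a by-product. Spatial estimates of this type are known for elliptic equations \cite{RS16a} and for parabolic equations in the whole space \cite{CMP20,HWW20}.

\subsection{The Dirichlet problem}
Theorem~\ref{thm.main} has the following global form.

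\begin{cor}\label{cor.dir}
Let $L$ satisfy \eqref{eq.L}-\eqref{eq.ell} and let $\Omega$ be a bounded $C^{1,1}$ domain. Let $u$ be the weak solution of $\de_tu-Lu=f$ in $(0,T)\times\Omega$ with $u=0$ outside $\Omega$ and $u(0,\cdot)=u_0$. Then, for $0<t_0<T$,
\[
[u]_{Z_t((t_0,T)\times\Omega)}+\|u/d^s\|_{C^{\frac12,s}_{t,x}((t_0,T)\times\overline\Omega)}\le C\bigl(\|u_0\|_{L^2(\Omega)}+\|f\|_{L^\infty((0,T)\times\Omega)}\bigr),
\]
with $C=C(n,s,\Omega,t_0,T,\lambda,\Lambda)$. Likewise, the solution of $-Lu=f$ in $\Omega$, $u=0$ outside $\Omega$, satisfies $\|u/d^s\|_{C^s(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)}$.
\end{cor}

\subsection{Ideas of the proofs}
Let $\psi$ be a regularized distance. The main observation is that what matters is the \emph{oscillation} of $L(\psi_+^s)$ on balls of radius comparable to their distance to the boundary, and not its size. In $C^{1,1}$ domains $L(\psi_+^s)$ may grow like $|\log d|$, but this oscillation is bounded (Lemma~\ref{lem.osc}). A logarithmic right hand side costs nothing at order $2s$. In one dimension, for instance, it is what one gets by applying $L$ to a truncation of $x_+^{2s}$.

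To use this we run a blow-up argument at the critical growth $|x|^{2s}$, keeping track of the equation only up to an additive constant. The constants diverge along the blow-up sequence, but they disappear when we take increments.

The compactness scheme comes from \cite{Ser15,RS16a,FR17}, and the use of equations for increments from \cite{RS16b,RV18}. The comparison of $\psi_+^s$ with the power of a tangent affine function is taken from \cite{RS17}. An estimate that ignores constants in the right hand side also appears in \cite{Kuk22}. The time regularity is proved separately, by combining a H\"older estimate with the identity behind Marchaud's inequality.

Section~\ref{sec.liou} contains a Liouville-type theorem with critical growth, and Section~\ref{sec.holder} a first H\"older estimate. Section~\ref{sec.time} deals with the Zygmund estimate and Proposition~\ref{prop.int}. Theorems~\ref{thm.main} and~\ref{thm.alpha} and Corollary~\ref{cor.dir} are proved in Section~\ref{sec.quot}, and the examples are in Section~\ref{sec.sharp}.

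\section{A Liouville-type theorem}\label{sec.liou}

\subsection{Notation and known results}
We write $Q_r=(-r^{2s},0]\times B_r$, $\|(t,x)\|=|t|^{\frac1{2s}}+|x|$, and
\[
[u]_{\gamma;Q}=\sup_{X,X'\in Q}\frac{|u(X)-u(X')|}{\|X-X'\|^\gamma}.
\]
Throughout the paper we fix exponents, depending only on $s$, with
\[
\max\{0,2s-1\}<p<s,\qquad \gamma=p/2 .
\]

Let $K$ be the symmetric measure for which $Lu(x)=\mathrm{p.v.}\int(u(x+y)-u(x))K(dy)$. For $g\ge0$ we have $\int g(|y|)K(dy)\le4\Lambda\int_0^\infty g(\sigma)\sigma^{-1-2s}d\sigma$. By Fubini's theorem, every $\varphi\in C^\infty_c(\R^n)$ satisfies
\begin{equation}\label{eq.tail}
\int_{|x|>R}|L\varphi|\,dx\le C_\varphi R^{-2s}\qquad\text{for }R\ge1,
\end{equation}
uniformly in $L$. Thus weak solutions make sense for functions that grow at most like $|x|^{2s-\epsilon}$.

We use three known facts about operators satisfying \eqref{eq.L}-\eqref{eq.ell}.
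\begin{enumerate}
\item[(A)] \cite[Theorem 1.3 and Lemma 4.7]{FR17} If $|\de_tu-Lu|\le1$ in $Q_1$ and $|u(t,x)|\le(1+|x|)^s$ in $(-1,0)\times\R^n$, then $[u]_{s;Q_{1/2}}\le C$.
\item[(B)] \cite[Theorem 4.11]{FR17} Assume that $\de_tw-Lw=0$ in $(-\infty,0)\times\{x_n>0\}$ and $w=0$ for $x_n\le0$. If $|w|\le CR^{2s-\epsilon}$ in $Q_R$ for some $\epsilon>0$ and all $R\ge1$, then $w$ is a constant multiple of $(x_n)_+^s$.
\item[(C)] \cite[Section 2]{RS16b} If $\ell$ is affine, then in $\{\ell>0\}$ we have $L\ell_+^s=0$ and
\[
L\ell_+^p=-c_p\,\ell^{p-2s}\int_{S^{n-1}}|\nabla\ell\cdot\theta|^{2s}d\mu(\theta),\qquad c_p>0.
\]
\end{enumerate}

\subsection{Critical growth}
The following theorem allows the growth $R^{2s}$, which is excluded in (B).

\begin{thm}\label{thm.liou}
Let $v$ be defined in $(-\infty,0]\times\R^n$, with $v=0$ for $x_n\le0$ and $[v]_{\gamma;Q_R}\le CR^{2s-\gamma}$ for all $R\ge1$. Assume that, whenever $\tau\ge0$ and $h_n\ge0$, the increment
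\[
w(t,x)=v(t-\tau,x+h)-v(t,x)
\]
solves $\de_tw-Lw=0$ in $(-\infty,0)\times\{x_n>0\}$. Then $v=q(x_n)_+^s$ for some $q\in\R$.
\end{thm}

\begin{proof}
For $R\ge1$ we have $|v|\le CR^{2s}$ and $|w|\le C_{\tau,h}R^{2s-\gamma}$ in $Q_R$.

Let first $h_n=0$. By (B), $w=A(x_n)_+^s$ for some constant $A$. Adding $k$ consecutive increments, starting at $(0,Re_n)$ with $R=\max\{k,k^{\frac1{2s}}\}$, we get $k|A|R^s\le C_{\tau,h}R^{2s}$. Since $R^s/k\to0$ as $k\to\infty$, we have $A=0$. Hence $v=v(x_n)$. On functions of $x_n$ the operator $L$ is a multiple of the one-dimensional fractional Laplacian.

Now take $w(x)=v(x+1)-v(x)$, $x\in\R$, which vanishes for $x\le-1$. Define $P=w$ in $(-\infty,0]$ and
\[
P(x)=\frac{\sin\pi s}{\pi}\int_{-1}^0\frac{x^s}{|y|^s(x-y)}\,w(y)\,dy\qquad\text{for }x>0.
\]
The kernel is the Poisson kernel of the half line, a limit of the Riesz kernels of intervals \cite{Lan72}. Hence $P$ is bounded and $LP=0$ for $x>0$. Applying (B) to $w-P$ gives
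\[
v(x+1)-v(x)=Ax^s+O\bigl((1+x)^{s-1}\bigr)\qquad\text{for }x\ge0 .
\]
If $A\neq0$, then $|v(k)|$ grows like $k^{1+s}$, which is incompatible with the bound $Ck^{2s}$. So $A=0$, and summing the increments yields $|v(x)|\le C(1+|x|)^s$.

Therefore $Lv$ is a well defined distribution in $\{x>0\}$. Its increments vanish, so it equals a constant $c$. The functions $R^{-2s}v(Rx)$ solve the same equation and are bounded by $CR^{-s}(1+|x|)^s$ for $R\geq1$, which forces $c=0$. A last application of (B) ends the proof.
\end{proof}

\section{H\"older regularity up to the boundary}\label{sec.holder}

\subsection{A supersolution}
The constant $\delta\in(0,\frac1{16}]$ in the next definition will be fixed in Lemma~\ref{lem.super}.

\begin{defi}
A function $\psi\in C^1(\R^n)$ is \emph{admissible} if it is smooth in $\Omega:=\{\psi>0\}$ and
\[
|\nabla\psi-e_n|\le\delta\ \text{ in }\R^n,\qquad[\nabla\psi]_{C^\alpha(\R^n)}\le\delta,\qquad|D^2\psi|\le\delta\psi^{\alpha-1}\ \text{ in }\Omega .
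\]
\end{defi}

In that case $\frac{15}{16}d\le\psi\le\frac{17}{16}d$ in $\Omega$. Admissibility is preserved by translations and by the dilations $\psi(r\,\cdot)/r$ with $r\le1$.

Near any boundary point, after a rigid motion and a dilation, a $C^{1,\alpha}$ domain coincides with $\{\psi>0\}$ for some admissible $\psi$. Indeed, it coincides with $\{x_n>\phi(x')\}$ for some $\phi:\R^{n-1}\to\R$ whose $C^{1,\alpha}$ norm is as small as we like. One then takes Lieberman's regularized distance \cite{Lie85}, defined implicitly by $x_n=\psi+\int\phi(x'-\psi z)\eta(z)\,dz$, where $\eta$ is a standard mollifier. These changes of variables preserve \eqref{eq.ell} and \eqref{eq.kappa}.

Until the last subsection of Section~\ref{sec.quot}, $\psi$ is admissible, $\Omega=\{\psi>0\}$, and constants depend only on $n,s,\alpha,\kappa,\lambda,\Lambda$.

\begin{lem}\label{lem.super}
If $\delta$ is small enough, then $L\psi_+^p\le-c\,\psi^{p-2s}$ in $\{0<\psi\le1\}$, with $c>0$.
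\end{lem}

\begin{proof}
By scaling it suffices to consider a point $x_0$ with $\psi(x_0)=1$. Let $\ell(x)=1+\nabla\psi(x_0)\cdot(x-x_0)$. Then $|\psi_+^p-\ell_+^p|(x)\le(2\delta|x-x_0|)^p$ in $\R^n$, and $|D^2(\psi^p-\ell^p)|\le C\delta$ in $B_{1/4}(x_0)$. Thus $|L(\psi_+^p-\ell_+^p)(x_0)|\le C\delta^p$, and the claim follows from (C) and \eqref{eq.ell}.
\end{proof}

\subsection{The H\"older estimate}
We will need to allow a singular right hand side. No continuity of $u$ is assumed.

\begin{prop}\label{prop.holder}
Let $u$ be a weak solution of \eqref{eq.pb} with $|u|\le1$ and $|f|\le1+\psi^{-s}$. Then $[u]_{p;Q_{1/2}}\le C$.
\end{prop}

\begin{proof}
{\bf Step 1: Decay at the boundary.} We show that $|u|\le C\psi_+^p$ in $Q_{3/4}$. Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=0$ in $Q_{3/4}$, and $\eta=1$ outside $Q_{7/8}$. Put $\Phi=M\psi_+^p+\eta$. By Lemma~\ref{lem.super}, for a large $M\ge2$,
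\[
(\de_t-L)\Phi\ge1+\psi^{-s}\qquad\text{in }D:=(-1,0)\times(B_1\cap\{0<\psi<1\}).
\]
Then $W=(u-\Phi)_+$ satisfies $(\de_t-L)W\le0$ weakly in $D$. This is Kato's inequality, obtained by mollifying and using that $LF(w)\ge F'(w)Lw$ for convex $F$. Moreover, $0\le W\le1$, and $W$ vanishes outside $Q_{7/8}\cap\{0<\psi<\frac12\}$.

Let $G$ be a smooth function with $0\le G(z)\le z_+^p$, $G(z)=0$ for $z\le1$, and $G(z)=z^p$ for $z\ge2$. For small $\epsilon$, let $g_\epsilon=\epsilon^pG(\psi/\epsilon)$. We have $[g_\epsilon]_{C^p(\R^n)}\le C$ and $|D^2g_\epsilon|\le C\epsilon^{p-2}$, so $|Lg_\epsilon|\le C\epsilon^{p-2s}$. At points where $2\epsilon\le\psi\le1$, the function $\psi_+^p$ touches $g_\epsilon$ from above, and thus $Lg_\epsilon\le L\psi_+^p\le0$.

Take $\chi\in C_c^\infty(B_1\cap\{\psi<1\})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{7/8}\cap\{\psi\le\frac12\}$. On $\{W>0\}$ we have $L(\chi g_\epsilon)\le Lg_\epsilon$. Testing with $\chi g_\epsilon$, we find
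\[
\frac{d}{dt}\int Wg_\epsilon\,dx\le C\epsilon^{p-2s}\,\bigl|B_1\cap\{0<\psi<2\epsilon\}\bigr|\le C\epsilon^{1+p-2s}.
\]
Since $W=0$ for $t$ near $-1$ and $p>2s-1$, letting $\epsilon\to0$ gives $W=0$. The same argument applies to $-u$.

\medskip\noindent
{\bf Step 2: Conclusion.} Let $X_0=(t_0,x_0)\in Q_{1/2}$ and $r=c\min\{\psi_+(x_0),1\}$, with $c$ small. If $r>0$, Step 1 shows that $r^{-p}u(t_0+r^{2s}t,x_0+rx)$ is bounded by $C(1+|x|)^p$ for $t\in(-1,0)$. Its right hand side is bounded in $Q_1$ by $Cr^{s-p}\le C$. By (A), $[u]_{p;X_0+Q_{r/2}}\le C$.

Let now $X=(t,x)\in Q_{1/2}$ with $t\le t_0$. If $\|X-X_0\|<r/2$, we use the previous estimate. Otherwise, both $|u(X)|$ and $|u(X_0)|$ are at most $C\|X-X_0\|^p$, by Step 1 and $|u|\le1$.
\end{proof}

\subsection{Reduction to global solutions}
We call $u$ a \emph{global solution} if it is defined in $(-\infty,0]\times\R^n$, vanishes for $x\notin\Omega$, and satisfies
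\[
\de_tu-Lu=f\ \text{ in }(-\infty,0)\times\Omega,\qquad\|u\|_{L^\infty}+\|f\|_{L^\infty}\le1 .
\]
In the next lemma and in Section~\ref{sec.time} we also allow $\Omega=\R^n$. In that case (A) replaces Proposition~\ref{prop.holder}.

\begin{lem}\label{lem.loc}
Let $u$ solve \eqref{eq.pb} with $C_0\le1$. Fix a smooth cutoff $\chi$ on $(-\infty,0]\times\R^n$, supported in $Q_{1/4}$ and equal to $1$ in $Q_{1/8}$. Then $\chi u/C$ is a global solution.
\end{lem}

\begin{proof}
In $(-\infty,0)\times\Omega$ we have, in the weak sense,
\begin{multline*}
(\de_t-L)(\chi u)=\chi f+u(\de_t-L)\chi\\
-\int\bigl(\chi(t,x+y)-\chi(t,x)\bigr)\bigl(u(t,x+y)-u(t,x)\bigr)K(dy).
\end{multline*}
By Proposition~\ref{prop.holder} the integrand is at most $C\min\{1,|y|^{1+p}\}$. As $1+p>2s$, the right hand side is bounded.
\end{proof}

\section{Regularity in time and interior regularity}\label{sec.time}

For $\xi=(\tau,h)$ with $\tau\ge0$, we write $S_\xi u=u(\cdot-\xi)$ and $D_\xi=1-S_\xi$.

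\begin{prop}\label{prop.zyg}
Let $u$ be a global solution. Then $|D_\xi^2u|\le C\|\xi\|^{2s}$ for all $\xi=(\tau,0)$. If $\Omega=\R^n$, the same holds for all $\xi=(0,h)$.
\end{prop}

\begin{proof}
Let $w$ be a multiple of a global solution, with right hand side $g$. Rescaling Proposition~\ref{prop.holder} around each point, we obtain
\begin{equation}\label{eq.scaled}
[w]_{p;(-\infty,0]\times\R^n}\le Cr^{-p}\bigl(\|w\|_{L^\infty}+r^{2s}\|g\|_{L^\infty}\bigr)\qquad\text{for all }r\in(0,1].
\end{equation}
The shifts in the statement preserve $\Omega$, so we may take $w=D_\xi^2u$, for which $|g|\le4$. Let $A(\xi)=\|D_\xi^2u\|_{L^\infty}$. With $r=M\|\xi\|\le1$, we get
\[
\|D_\xi^3u\|_{L^\infty}\le CM^{-p}\bigl(A(\xi)+4M^{2s}\|\xi\|^{2s}\bigr).
\]
On the other hand, $D_{2\xi}=(1+S_\xi)D_\xi$, and hence $4D_\xi^2=D_{2\xi}^2+(3+S_\xi)D_\xi^3$. It follows that
\[
(1-CM^{-p})A(\xi)\le\tfrac14A(2\xi)+C_M\|\xi\|^{2s}.
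\]
Now $\|2\xi\|^{2s}\le\max\{2,4^s\}\|\xi\|^{2s}$, and $\max\{2,4^s\}<4$. Fixing $M$ large, we find $\varrho<1$ such that $a(\xi)=A(\xi)/\|\xi\|^{2s}$ satisfies
\[
a(\xi)\le\varrho\,a(2\xi)+C\qquad\text{whenever }\|\xi\|\le1/M .
\]
Since $a(\xi)\le4M^{2s}$ for $\|\xi\|\ge1/M$, iterating shows that $a$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.int}]
For $\vartheta=0$, combine Lemma~\ref{lem.loc}, Proposition~\ref{prop.zyg} and a covering argument. For $\vartheta>0$, apply the case $\vartheta=0$, in slightly smaller cylinders, to $D_{(0,h)}u/|h|^\vartheta$ and to $D_{(\tau,0)}u/\tau^\vartheta$. This bounds the third differences of $u$ by $C|h|^{2s+\vartheta}$ in space and by $C\tau^{1+\vartheta}$ in time. Both exponents are less than $3$, so the result follows from the characterization of H\"older--Zygmund spaces by differences \cite{Tri06}.
\end{proof}

\section{Regularity up to the boundary for $u/d^s$}\label{sec.quot}

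We assume \eqref{eq.kappa} and write $\Psi=\psi_+^s$. The modulus \eqref{eq.omega} satisfies $\omega(r)\ge r^s$ for $r\le1$, and
\begin{equation}\label{eq.om}
cR^{\beta/2}\omega(r)\le\omega(Rr)\le R^s\omega(r)\qquad\text{for }R\ge1,\ r>0.
\end{equation}
In particular $\sum_{j\ge0}\omega(2^{-j}r)\le C\omega(r)$. The core of the section is the following expansion.

\begin{prop}\label{prop.exp}
Let $u$ be a global solution and let $0\in\de\Omega$. Then there is $q\in\R$, with $|q|\le C$, such that
\[
[u-q\Psi]_{\gamma;Q_r}\le Cr^{s-\gamma}\omega(r)\qquad\text{for all }r>0.
\]
In particular, $|u-q\Psi|\le Cr^s\omega(r)$ in $Q_r$.
\end{prop}

Its proof requires two lemmas.

\subsection{The oscillation of $L\Psi$}

\begin{lem}\label{lem.osc}
If $r=\psi(x_0)\in(0,1]$, then
\begin{equation}\label{eq.osc}
\osc_{B_{r/8}(x_0)}L\Psi\le Cr^{-s}\omega(r).
\end{equation}
Consequently, if $0\in\de\Omega$ and $\rho\le\frac14$, then
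\begin{equation}\label{eq.osc2}
|L\Psi-L\Psi(\rho e_n)|\le C\omega(\rho)\,\psi^{-s}\qquad\text{in }B_\rho\cap\Omega .
\end{equation}
\end{lem}

\begin{proof}
Let $B=B_{r/8}(x_0)$, $\ell(x)=r+\nabla\psi(x_0)\cdot(x-x_0)$, and $H=\psi_+^s-\ell_+^s$. In $B_{r/4}(x_0)$ both $\psi$ and $\ell$ take values in $[\frac r2,2r]$, and
\begin{equation}\label{eq.near}
|H|\le Cr^{s+\alpha},\qquad|D^2H|\le Cr^{s+\alpha-2}.
\end{equation}
By (C), $L\Psi=LH$ in $B$.

\medskip\noindent
{\bf Step 1: A fixed direction.} Fix $\theta\in S^{n-1}$ and set
\[
a=|\nabla\psi(x_0)\cdot\theta|,\qquad b=\max\bigl\{a,r^{\frac\alpha{1+\alpha}}\bigr\}\le2 .
\]
We claim that
\begin{equation}\label{eq.dir}
\osc_BL_\theta H\le Cr^{s-1}\int_{r/8}^{8r/b}\sigma^{\alpha-2s}d\sigma+Cr^sb^{-2s/\alpha}.
\end{equation}
By \eqref{eq.near}, for $x\in B$,
\[
L_\theta H(x)=2\int_{|\sigma|>r/8}H(x+\sigma\theta)\frac{d\sigma}{|\sigma|^{1+2s}}+O(r^{\alpha-s}),
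\]
and $r^{\alpha-s}$ is controlled by the first term in \eqref{eq.dir}. For $y=x+\sigma\theta$ with $|\sigma|>r/8$ we have $|y-x_0|\le2|\sigma|$, and so
\begin{equation}\label{eq.taylor}
|\psi-\ell|(y)\le\tfrac14|\sigma|^{1+\alpha},\qquad|\nabla\psi-\nabla\ell|(y)\le|\sigma|^\alpha,\qquad\ell(y)=\ell(x)\pm a\sigma .
\end{equation}
We split the integral into three ranges.

\smallskip
$\bullet$ {\it Range $r/8<|\sigma|\le4r/b$.} For real numbers $z$ and $z'\ne0$ one has $|z_+^s-(z')_+^s|\le C|z-z'||z'|^{s-1}$; to see it, distinguish whether $|z-z'|\le|z'|/2$ or not. Hence $|H(y)|\le C|\sigma|^{1+\alpha}|\ell(y)|^{s-1}$. Also, for every $T>0$,
\[
\int_{|\sigma|\le2T}|\ell(x)\pm a\sigma|^{s-1}d\sigma\le CTr^{s-1}.
\]
This is clear if $aT\le r/8$, and otherwise the integral is at most $C(aT)^s/a=CT(aT)^{s-1}$. So the block $T\le|\sigma|\le2T$ contributes at most $Cr^{s-1}T^{1+\alpha-2s}$ in absolute value. Summing over dyadic $T$ gives the first term in \eqref{eq.dir}.

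\smallskip
$\bullet$ {\it Range $4r/b<|\sigma|\le b^{1/\alpha}$.} If this range is not empty, then $b=a$. By \eqref{eq.taylor}, for all $x\in B$,
\[
|\ell(y)|\ge\tfrac12a|\sigma|,\qquad|\psi-\ell|(y)\le\tfrac14a|\sigma| .
\]
Thus $\psi(y)$ and $\ell(y)$ have the same sign, and
\[
|\nabla H(y)|\le C(a|\sigma|)^{s-1}|\sigma|^\alpha+C(a|\sigma|)^{s-2}|\sigma|^{1+\alpha}\le Ca^{s-2}|\sigma|^{s+\alpha-1}.
\]
The oscillation over $x\in B$ of this part of the integral is therefore at most
\[
Cra^{s-2}\int_{4r/a}^\infty\sigma^{\alpha-s-2}d\sigma\le Cr^{s-1}(r/a)^{1+\alpha-2s},
\]
which is again controlled by the first term in \eqref{eq.dir}.

\smallskip
$\bullet$ {\it Range $|\sigma|>\max\{4r/b,b^{1/\alpha}\}$.} Since $[H]_{C^s(\R^n)}\le C$, the oscillation over $B$ of this part is at most $Cr^sb^{-2s/\alpha}$. This proves \eqref{eq.dir}.

\medskip\noindent
{\bf Step 2: Integration in $\theta$.} By \eqref{eq.kappa}, $\mu(\{b\le z\})\le Cz^\kappa$ for all $z>0$, and this set is empty if $z<r^{\frac\alpha{1+\alpha}}$. Hence the integral with respect to $\mu$ of the first term in \eqref{eq.dir} is at most
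\[
Cr^{s-1+\kappa}\int_{r/8}^{8r^{1/(1+\alpha)}}\sigma^{\alpha-2s-\kappa}d\sigma\le Cr^{-s}\times
\begin{cases}
r^\alpha&\text{if }1+\alpha<2s+\kappa,\\
r^\alpha(1+\log\frac1r)&\text{if }1+\alpha=2s+\kappa,\\
r^{\beta_*}&\text{if }1+\alpha>2s+\kappa.
\end{cases}
\]
The integral of the second term is at most $Cr^s\sum z^{\kappa-2s/\alpha}$, where the sum runs over dyadic $z\in[r^{\frac\alpha{1+\alpha}},2]$. This is bounded by $Cr^{\beta_*-s}$ if $\kappa<2s/\alpha$, and by $Cr^s(1+\log\frac1r)\le C$ otherwise. Each of these bounds is at most $Cr^{-s}\omega(r)$, and \eqref{eq.osc} follows.

\medskip\noindent
{\bf Step 3: Proof of \eqref{eq.osc2}.} Given $x\in B_\rho\cap\Omega$, go along segments from $x$ to $x+\rho e_n$, and from there to $\rho e_n$. On the first segment $\psi$ increases at rate at least $\frac12$, and on the second $\frac\rho2\le\psi\le3\rho$. So the path is covered by a chain of balls as in \eqref{eq.osc}, with $c\psi(x)\le r\le3\rho$ and with a bounded number of balls in each dyadic range of $r$. Adding the oscillations, and using $\omega(r)\le C\omega(\rho)$, we get \eqref{eq.osc2}.
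\end{proof}

\subsection{Equations up to a constant}
The point of the next lemma is that the estimate does not depend on the constant $c_*$.

\begin{lem}\label{lem.const}
Let $0\in\de\Omega$. Let $v$ be a linear combination of $\Psi$ and a bounded function on $(-\infty,0]\times\R^n$ that vanishes for $x\notin\Omega$. Assume that $[v]_{\gamma;Q_R}\le R^{2s-\gamma}$ for all $R\ge1$ and that, for some $c_*\in\R$,
\[
|\de_tv-Lv-c_*|\le1+\psi^{-s}\qquad\text{in }(-1,0)\times(B_1\cap\Omega).
\]
Then $[v]_{p;Q_{1/2}}\le C$. Moreover, $[v(0,\cdot)]_{C^s(B_{1/8}(x_0))}\le C$ whenever $|x_0|=d(x_0)=\frac14$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(B_3)$ with $\chi=1$ in $B_2$, and let $V=(1-\chi)v$. Since $v(0,0)=0$, we have $|\chi v|\le C$ in $(-1,0]\times\R^n$. For $(t,x)$ and $(t',x')$ in $Q_1$, the difference $V(t,x+y)-V(t',x'+y)$ vanishes if $|y|\le1$, and is bounded by $C|y|^{2s-\gamma}$ otherwise. Hence
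\[
\osc_{Q_1}LV\le C\int_{|y|>1}|y|^{2s-\gamma}K(dy)\le C.
\]
It follows that, for another constant $c_*'$,
\[
|(\de_t-L)(\chi v)-c_*'|\le C(1+\psi^{-s})\qquad\text{in }(-1,0)\times(B_1\cap\Omega).
\]
Now test this with a fixed bump function supported in $(-1,0)\times B_{1/4}(e_n/2)$, where $\psi\ge\frac18$. As $\chi v$ is bounded, we obtain $|c_*'|\le C$. The two estimates follow by applying Proposition~\ref{prop.holder} and (A) to $\chi v$.
\end{proof}

\subsection{The expansion}

\begin{proof}[Proof of Proposition~\ref{prop.exp}]
By \eqref{eq.scaled}, $[u]_{\gamma;Q_r}\le C$ for all $r>0$. Also, $[\Psi]_{\gamma;Q_r}$ is comparable to $r^{s-\gamma}$. Let
\[
E(r)=\min_{q\in\R}\frac{[u-q\Psi]_{\gamma;Q_r}}{r^{s-\gamma}\omega(r)},
\]
and let $q(r)$ be a minimizer. Comparing with $q=0$, we see that $E(r)\le Cr^{\gamma-s}/\omega(r)$ and $|q(r)|\le Cr^{\gamma-s}$. Define $\Theta(r)$ as the supremum of $E(r')$ over all $r'\ge r$ and all triples $(L,\psi,u)$ as in the statement. Then $\Theta$ is finite and nonincreasing, and by the triangle inequality in $Q_r$,
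\begin{equation}\label{eq.q}
|q(2r)-q(r)|\le C\Theta(r)\omega(r).
\end{equation}

It suffices to show that $\Theta$ is bounded. Indeed, \eqref{eq.q} and \eqref{eq.om} then give a limit $q=\lim_jq(2^{-j})$ with $|q|\le C$ and $|q-q(2^{-j})|\le C\omega(2^{-j})$. This proves the estimate for $r\le1$, and for $r\ge1$ it is trivial. So we assume that $\Theta(r)\to\infty$ as $r\to0$, and look for a contradiction.

\medskip\noindent
{\bf Step 1: The blow-up sequence.} Choose triples $(L_m,\psi_m,u_m)$ and radii $r_m\ge1/m$ such that $E_m(r_m)\ge\frac12\Theta(1/m)$. Then $\Theta_m:=\Theta(r_m)\to\infty$, $r_m\to0$, and $E_m(r_m)\ge\frac12\Theta_m$. With $q_m=q_m(r_m)$, let
\[
v_m(t,x)=\frac{(u_m-q_m\Psi_m)(r_m^{2s}t,r_mx)}{\Theta_m\,r_m^s\,\omega(r_m)},\qquad\tilde\psi_m(x)=\frac{\psi_m(r_mx)}{r_m}.
\]
By construction,
\begin{equation}\label{eq.nondeg}
[v_m-q(\tilde\psi_m)_+^s]_{\gamma;Q_1}\ge\tfrac12\qquad\text{for all }q\in\R .
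\end{equation}
For $R=2^k$, \eqref{eq.q} and \eqref{eq.om} give $|q_m(Rr_m)-q_m|\le C\Theta_mR^s\omega(r_m)$. Together with $E_m(Rr_m)\le\Theta_m$, this yields
\begin{equation}\label{eq.growth}
[v_m]_{\gamma;Q_R}\le CR^{2s-\gamma}\qquad\text{for all }R\ge1 .
\end{equation}
Summing \eqref{eq.q} from $r_m$ up to $1$ we also find that, for any fixed $\rho\in(0,1)$,
\[
|q_m|\le C+C\Theta(\rho)+C\omega(\rho)\Theta_m .
\]
Since $\rho$ is arbitrary, $q_m/\Theta_m\to0$.

\medskip\noindent
{\bf Step 2: The equation.} In $(-\infty,0)\times\{\tilde\psi_m>0\}$ we have
\[
(\de_t-L_m)v_m=\frac{r_m^s}{\Theta_m\,\omega(r_m)}\,(f_m+q_mL_m\Psi_m)(r_m^{2s}t,r_mx).
\]
Fix $R\ge1$ and let $m$ be so large that $Rr_m\le\frac14$. By \eqref{eq.osc2} with $\rho=Rr_m$, there are constants $c_{m,R}$ such that
\begin{equation}\label{eq.vm}
|(\de_t-L_m)v_m-c_{m,R}|\le\frac1{\Theta_m}+C\frac{|q_m|}{\Theta_m}\Bigl(\frac{R}{\tilde\psi_m}\Bigr)^{s}\qquad\text{for }x\in B_R\cap\{\tilde\psi_m>0\}.
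\end{equation}

\medskip\noindent
{\bf Step 3: Convergence.} By \eqref{eq.growth} and \eqref{eq.vm}, Lemma~\ref{lem.const} applies to a fixed multiple of $R^{-2s}v_m(R^{2s}t,Rx)$. Thus $[v_m]_{p;Q_{R/2}}\le C_R$. As $p>\gamma$ and $v_m(0,0)=0$, a subsequence converges to some $v$, uniformly and in the seminorm $[\,\cdot\,]_{\gamma;Q_R}$, on every $Q_R$. The limit satisfies \eqref{eq.growth}.

We may also assume that $\nabla\psi_m(0)\to e\neq0$, and that $\mu_m$ converges weakly to the spectral measure of an operator $L$ satisfying \eqref{eq.ell}. Since $[\nabla\tilde\psi_m]_{C^\alpha}\le r_m^\alpha$, we have $\tilde\psi_m\to e\cdot x$ in $C^1_{\rm loc}$, and $(\tilde\psi_m)_+^s\to(e\cdot x)_+^s$ in $C^\gamma_{\rm loc}$. In particular $v=0$ in $\{e\cdot x\le0\}$.

Let $\tau\ge0$, $e\cdot h\ge0$, and $w_m(t,x)=v_m(t-\tau,x+h)-v_m(t,x)$. The constants in \eqref{eq.vm} cancel, so $(\de_t-L_m)w_m\to0$ locally uniformly in $\{e\cdot x>0\}$. By \eqref{eq.growth}, $|w_m|\le C_{\tau,h}R^{2s-\gamma}$ in $Q_R$. For a test function $\varphi$ we have $L_m\varphi\to L\varphi$ pointwise and boundedly, and \eqref{eq.tail} controls the tails of $w_mL_m\varphi$ uniformly in $m$. Passing to the limit, we find that the increments of $v$ solve the homogeneous equation in $(-\infty,0)\times\{e\cdot x>0\}$.

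\medskip\noindent
{\bf Step 4: Contradiction.} By Theorem~\ref{thm.liou}, after a rotation, $v=q(e\cdot x)_+^s$ for some $q$. This contradicts the limit of \eqref{eq.nondeg}.
\end{proof}

\subsection{Estimates for the quotient}

\begin{prop}\label{prop.quot}
Let $u$ be a global solution. Then $U=u/d^s$ satisfies, in $(-\infty,0]\times\Omega$,
\[
|U|\le C,\qquad|U(t,x)-U(t',x')|\le C\bigl(|t-t'|^{\frac12}+\omega(|x-x'|)\bigr).
\]
\end{prop}

\begin{proof}
Proposition~\ref{prop.exp} can be applied at any boundary point and any time $t\le0$. Using it at the boundary point nearest to $x$, together with $|u|\le1$, we get $|u|\le Cd^s$.

\medskip\noindent
{\bf Step 1: Regularity in space.} Fix a time, say $t=0$, and omit it from the notation. We first show that
\begin{equation}\label{eq.local}
|U(x)-U(x_0)|\le C\omega(|x-x_0|)\qquad\text{if }x_0\in\Omega,\ |x-x_0|<\psi(x_0)/8 .
\end{equation}

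We begin by proving this for $u/\Psi$ in place of $U$. If $d(x_0)>\frac1{16}$, it follows from (A) and the boundedness of $u/\Psi$. Otherwise, put $r=4d(x_0)$, move the origin to a nearest boundary point, and let $q$ be given by Proposition~\ref{prop.exp}. By that proposition, \eqref{eq.om} and \eqref{eq.osc2}, a fixed multiple of
\[
\frac{(u-q\Psi)(r^{2s}t,rx)}{r^s\omega(r)}
\]
satisfies the hypotheses of Lemma~\ref{lem.const}. Hence, in $B_{r/8}(x_0)$,
\[
|u-q\Psi|\le Cr^s\omega(r),\qquad[u-q\Psi]_{C^s}\le C\omega(r).
\]
In this ball $\Psi^{-1}\le Cr^{-s}$ and $|\nabla\Psi^{-1}|\le Cr^{-s-1}$. Writing $u/\Psi=q+(u-q\Psi)/\Psi$ and using \eqref{eq.om}, we obtain
\[
\Bigl|\frac u\Psi(x)-\frac u\Psi(x_0)\Bigr|\le C\omega(r)\frac{|x-x_0|^s}{r^s}\le C\omega(|x-x_0|).
\]

Next we compare $\psi$ with $d$. If $d$ is differentiable at $x\in\Omega$, and $z$ is the nearest boundary point, then $x=z+d\,\nabla d$ and $\nabla d(x)=\nabla\psi(z)/|\nabla\psi(z)|$. Therefore, at $x$,
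\[
\psi=|\nabla\psi(z)|\,d+O(d^{1+\alpha}),\qquad\nabla\psi=|\nabla\psi(z)|\,\nabla d+O(d^\alpha).
\]
This gives $|\nabla(\psi/d)|\le Cd^{\alpha-1}$ almost everywhere. Since $\psi/d$ is bounded above and below and $\beta\le\alpha$, the factor $(\psi/d)^s$ also satisfies \eqref{eq.local}. So \eqref{eq.local} holds for $U$.

Finally, let $x,x'\in\Omega$ and $\rho=|x-x'|$. Apply \eqref{eq.local} to consecutive points of the sequence $x+2\rho(\frac{19}{20})^je_n$, $j\ge0$. By \eqref{eq.om}, we get $|U(x+2\rho e_n)-U(x)|\le C\omega(\rho)$, and the same holds for $x'$. On the segment from $x+2\rho e_n$ to $x'+2\rho e_n$ we have $\psi\ge\rho/2$, so twenty more applications of \eqref{eq.local} give $|U(x)-U(x')|\le C\omega(\rho)$.

\medskip\noindent
{\bf Step 2: Regularity in time.} Let $w$ be a multiple of a global solution, with right hand side $g$. Rescaling the bound $|u|\le Cd^s$, we have
\[
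|w|\le C(d/r)^s\bigl(\|w\|_{L^\infty}+r^{2s}\|g\|_{L^\infty}\bigr)\qquad\text{for all }r\in(0,1].
\]
Write $D_\tau$ for $D_{(\tau,0)}$. For $\tau\le1$, take $w=D_\tau^2u$ and $r^{2s}=\tau$. By Proposition~\ref{prop.zyg}, we get $|D_\tau^2U|\le C\tau^{1/2}$. For $\tau\ge1$ this is true because $U$ is bounded. Iterating the identity $2D_\tau=D_{2\tau}+D_\tau^2$, we conclude that
\[
|D_\tau U|\le\sum_{j\ge0}2^{-j-1}|D^2_{2^j\tau}U|\le C\tau^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.alpha}]
We may assume that $C_0\le1$. Cover $(-\frac12,0)\times(\overline\Omega\cap B_{1/2})$ by finitely many small cylinders, with sizes depending only on $\Omega$, $\delta$ and $s$. We choose them so that a fixed dilate of each one is contained in $(-1,0]\times B_1$ and either does not meet $\de\Omega$, or lies in a region where $\Omega$ is described by an admissible function.

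In the second case, rescale and apply Lemma~\ref{lem.loc}, and then Propositions~\ref{prop.zyg} and~\ref{prop.quot}. In the first case $d^{-s}$ is Lipschitz, and we use (A) and Proposition~\ref{prop.int}. Increments larger than the size of the cylinders are controlled by the bounds for $u$ and $u/d^s$. This proves Theorem~\ref{thm.alpha}, and Theorem~\ref{thm.main} is a particular case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.dir}]
By \cite[Corollary 1.6]{FR17}, $u$ is bounded in $(t_0/2,T)\times\R^n$ by $C(\|u_0\|_{L^2}+\|f\|_{L^\infty})$. In the elliptic case, $\|u\|_{L^\infty}\le C\|f\|_{L^\infty}$ by \cite[Theorem 1.2]{RS16a}. In both cases we conclude by applying Theorem~\ref{thm.main} in finitely many rescaled cylinders.
\end{proof}

\section{Sharpness of the estimates}\label{sec.sharp}

\subsection{Sharpness for bounded right hand sides}
The two examples in this subsection work for every operator and every domain.

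Assume that $0\in\de\Omega$, with inner normal $e_n$. Take $0\not\equiv\varphi\in C_c^\infty((-1,0)\times B_{1/2}(e_n))$ and $u_r=r^{2s}\varphi(t/r^{2s},x/r)$. For small $r$ these functions solve \eqref{eq.pb} with $C_0$ bounded independently of $r$. On the other hand, $u_r/d^s$ changes by at least $cr^s$ over a distance $r$ in space, and over an interval $r^{2s}$ in time. So the estimate in Theorem~\ref{thm.alpha} cannot hold with a modulus that is $o(r^s)$ in space or $o(\tau^{1/2})$ in time.

Next, let $\eta\in C_c^\infty(\R^n)$ satisfy $\eta\le\eta(0)=1$, so that $L\eta(0)<0$. Choose $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=1$ and $\zeta'(0)=L\eta(0)$, and let $\varphi=\zeta(t)\eta(x)$. Then $(\de_t-L)\varphi$ vanishes at the origin, and
\[
|(\de_t-L)\varphi|\le C\min\{|t|+|x|,(|t|+|x|)^{-2s}\}.
\]
Hence the functions $u_N=\sum_{j=N}^{2N}2^{-2sj}\varphi(2^{2sj}t,2^jx)$ and $(\de_t-L)u_N$ are uniformly bounded, while $|\de_tu_N(0,0)|\to\infty$. Translating them to an interior point, we see that the Zygmund seminorm cannot be replaced by the Lipschitz one.

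\subsection{Sharpness for a constant right hand side}
We first check the examples given after Theorem~\ref{thm.sharp}. The case $\kappa=0$ is clear. If $\kappa>0$ and $d\mu=|\theta_n|^{\kappa-1}d\theta$, then \eqref{eq.lower} holds. Splitting a set of surface measure $m$ according to whether $|\theta_n|\le m$ or not, we see that its $\mu$-measure is at most $Cm^\kappa$. This gives \eqref{eq.kappa}.

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
By \cite[Theorem 1.2]{GR26}, we have $u\in C^s(\R^n)$ and $u\ge cd^s$ near the origin. By the interior estimates \cite[Theorem 1.1]{RS16a}, $u\in C^{2s+\epsilon}_{\rm loc}(\Omega)$ for some $\epsilon>0$, and the equation holds pointwise. The value $q$ exists by Theorem~\ref{thm.alpha} with $\kappa=0$, and $q>0$.

Suppose that $u/d^s-q=o(\omega(|x|))$ as $x\to0$. Let
\[
\psi_0=x_n+\min\{|x'|,1\}^{1+\alpha},\qquad H=(\psi_0)_+^s-(x_n)_+^s\ge0,\qquad w=u-q(\psi_0)_+^s .
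\]
In $\Omega$, near the origin, we have $d\le\psi_0\le(1+C|x|^{2\alpha})d$. Since $2\alpha>\beta$, it follows that $w=o(|x|^s\omega(|x|))$ as $x\to0$. Also, $|w|\le C(1+|x|)^s$ in $\R^n$. By (C), the function
\[
v=u-q(x_n)_+^s=qH+w
\]
solves $Lv=-1$ in $B_1\cap\{x_n>0\}$. Define
\[
J(r)=\int_r^1\rho^{-1-s}\omega(\rho)\,d\rho .
\]
For small $r$ we have $J(r)\ge\log\frac1r$, $J(r)\ge cr^{-s}\omega(r)$, and $J(r/4)\le CJ(3r)$.

\medskip\noindent
{\bf Step 1: An upper bound.} Let $\epsilon_r=r^{2s}+\sup_{B_{2r}}|w|$, so that $\epsilon_r=o(r^{2s}J(r))$. Let $\bar x$ be a minimum point of
\[
v(x)+12\,\epsilon_r\,r^{-2}|x-re_n|^2\qquad\text{in }\overline{B_{3r/4}}(re_n).
\]
This function is at most $\epsilon_r$ at the centre, where $H=0$, and at least $2\epsilon_r$ where $|x-re_n|\ge r/2$. Hence $\bar x\in B_{r/2}(re_n)$ and $v(\bar x)\le\epsilon_r$. Moreover,
\[
v(\bar x+y)+v(\bar x-y)-2v(\bar x)\ge-24\,\epsilon_r\,r^{-2}|y|^2\qquad\text{for }|y|\le r/4.
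\]
Therefore
\[
-1=Lv(\bar x)\ge-C\epsilon_rr^{-2s}+\int_{|y|>r/4}(qH+w)(\bar x+y)\,K(dy).
\]
In the last integral $|\bar x+y|\le7|y|$, so the contribution of $w$ is $o(J(r))$. As $q>0$, we conclude that
\begin{equation}\label{eq.upper}
I(r):=\int_{|y|>r/4}H(\bar x+y)\,K(dy)=o(J(r)).
\end{equation}

\medskip\noindent
{\bf Step 2: A lower bound.} Let $|\theta_n|\le\frac13$ and $3r\le\sigma\le\frac12$. Choose the sign in $x=\bar x\pm\sigma\theta$ so that $x_n\ge\bar x_n$. Then $0<x_n\le2r+\sigma|\theta_n|$ and $\sigma/2\le|x'|\le2\sigma$. By concavity,
\[
H(x)\ge s|x'|^{1+\alpha}\psi_0(x)^{s-1}\ge c\,\sigma^{1+\alpha}\int_{r+\sigma|\theta_n|+\sigma^{1+\alpha}}^\infty\rho^{s-2}d\rho .
\]
We integrate this with respect to $\sigma^{-1-2s}d\sigma\,d\mu(\theta)$, and keep only the region
\[
3r\le\rho\le\rho_0,\qquad\rho\le\sigma\le(\rho/3)^{\frac1{1+\alpha}},\qquad|\theta_n|\le\frac\rho{3\sigma},
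\]
where $\rho_0$ is small and fixed. All the previous restrictions hold in this region. By \eqref{eq.lower},
\[
I(r)\ge c\int_{3r}^{\rho_0}\rho^{s-2+\kappa}\int_\rho^{(\rho/3)^{1/(1+\alpha)}}\sigma^{\alpha-2s-\kappa}\,d\sigma\,d\rho .
\]
The integrand in $\rho$ is comparable to $\rho^{-1-s}$ times $\rho^\alpha$, $\rho^\alpha\log\frac1\rho$ or $\rho^{\beta_*}$, according to whether $1+\alpha$ is smaller than, equal to, or larger than $2s+\kappa$. Since $\min\{\alpha,\beta_*\}\le s$, in each case it is comparable to $\rho^{-1-s}\omega(\rho)$. Thus $I(r)\ge cJ(r)$ for small $r$, in contradiction with \eqref{eq.upper}.
\end{proof}

\end{document}
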